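\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathsf G}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{Gaussian fluctuations in the support\\ of the two-dimensional random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the limit law of every linear combination $M(n)$ of
local pattern numbers of the set visited by an $n$ step simple random walk
on $\Z^2$. Van Wijland, Caser and Hilhorst found that such observables all
follow one non-Gaussian variable, the renormalized self-intersection local
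time. Their calculation presupposes that a certain sequence of coefficients
is not identically zero. We prove their result under that condition and
solve the remaining case. It comprises an infinite-dimensional space of
observables, among them the difference between the horizontal and vertical
boundary lengths. In that case $\Var M(n)\sim\sigma^2n/\log^2n$, where
$\sigma^2$ is an explicit series of capacities. We show that $\sigma^2>0$
unless $M$ vanishes on all large connected sets. The rescaled observable
converges to a Brownian motion independent of the scaling limit of the walk.
We also prove convergence of all moments, an almost sure invariance
principle, and a law of the iterated logarithm.
\end{abstract}

\section{Introduction and summary}

The set visited by a planar random walk is porous, and many numbers can be
attached to it: its area, the length of its boundary, the number of its
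holes of each shape. How large are their fluctuations, and how many of them
are independent? We answer this for all quantities that are obtained by
adding up local contributions.

Let $Z_0=0,Z_1,\dots$ be the simple random walk on $\Z^2$. Its support is
$R_t=\{Z_0,\dots,Z_t\}$ and its range is $S(t)=|R_t|$. We write
$\Delta Y=Y-\E Y$. Dvoretzky and Erd\H os \cite{DE} found
$\E S(n)\sim\pi n/\log n$. Jain and Pruitt \cite{JP} showed that
$\Var S(n)$ is asymptotic to a positive multiple of $n^2/\log^4n$, and
Le Gall \cite{LG86} proved that
\begin{equation}\label{legall}
n^{-1}(\log n)^2\,\Delta S(n)\Rightarrow-2\pi^2\gamma .
\end{equation}
Here $\gamma$ is Varadhan's renormalized self-intersection local time of a
standard planar Brownian motion on $[0,1]$.

For finite sets $A,R\subset\Z^2$ put
$V_A(R)=\#\{x:(x+A)\cap R\neq\emptyset\}$. An \emph{observable} is a real
linear combination
\begin{equation}\label{obs}
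M=\sum_{A\in\F}w_AV_A,\qquad M(t)=M(R_t),
\end{equation}
where $\F$ is a finite family of finite nonempty sets. This is the class
introduced by van Wijland, Caser and Hilhorst \cite{WCH}, whose coefficients
are $\mu_A=-w_A$. By inclusion and exclusion it contains the number of
occurrences of any finite pattern with at least one visited site. It also
contains the boundary length and the number of enclosed islands.

Let $a(x)$ be the potential kernel of the walk. Every finite nonempty $A$
carries a probability measure $h_A$, its harmonic measure from infinity,
whose potential is constant on $A$ \cite{Sp,LL}. We define the
\emph{capacity} $g_A$ and the \emph{centre} $c_A$ by
\begin{equation}\label{cap}
\sum_{y'\in A}a(y-y')h_A(y')=g_A\quad(y\in A),\qquad
c_A=\sum_{y\in A}h_A(y)\,y .
\end{equation}
The \emph{order} of $M$ is the least $k\ge0$ for which
$m_k=\sum_Aw_Ag_A^k$ is nonzero. The main result of \cite{WCH}, obtained by
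the methods of theoretical physics, is that
\begin{equation}\label{wch}
\Delta M(n)\simeq(k+1)\,m_k\,(\pi/\log n)^k\,\Delta S(n).
\end{equation}
Its authors concluded that the support has, to leading order, a single
fluctuating degree of freedom. Higher dimensions were treated in \cite{WH}.

Several rigorous results bear on this picture. Okada \cite{Ok} studied the
mean size of the inner boundary, and Deligiannidis, Gou\"ezel and Kosloff
\cite{DGK} proved a law of large numbers for the boundary. Le Gall
\cite{LG90} expanded the area of the Wiener sausage to all orders in the
inverse logarithm, and Bass and Rosen \cite{BR} did so for the range of
strongly aperiodic walks. Closest to our subject is the work of Baccara and
Ishak \cite{BI}. They prove \eqref{legall} for each single $V_A$, and they
expand $\E V_A(n)$ to all orders, with coefficients that depend on $A$ only
through $g_A$.

The order of $M$ can, however, be infinite. By Vandermonde's determinant this
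happens exactly when
\begin{equation}\label{bal}
\sum_{A:\,g_A=g}w_A=0\qquad\text{for every }g .
\end{equation}
We then call $M$ \emph{balanced}. The difference between any observable and
its image under a lattice rotation or reflection is balanced. For such $M$
every term of an expansion in powers of $1/\log n$ vanishes, and the works
above give neither the size nor the law of $M(n)$.

Two more definitions are needed. Since $V_{A+y}=V_A$ and $c_{A+y}=c_A+y$,
we can add multiples of the zero observables $V_{A+e_i}-V_A$ to a balanced
$M$ so as to achieve
\begin{equation}\label{cen}
\sum_{A:\,g_A=g}w_Ac_A=0\qquad\text{for every }g .
\end{equation}
A representation satisfying \eqref{bal} and \eqref{cen} is called
\emph{centred}. We call $M$ \emph{trivial} if it vanishes on all finite
connected sets with sufficiently many sites. Our results fall into two
parts.

\medskip\noindent\emph{(i) Balanced observables.} The following is the main
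theorem.

\begin{theorem}\label{main}
Let $M$ be balanced and written in centred form. The series over $r$
\begin{equation}\label{sigma}
\sigma^2=-\pi^2\sum_{r\in\Z^2}\Big(\sum_{A,B\in\F}w_Aw_B\,g_{A\cup(r+B)}\Big)
\end{equation}
converges absolutely, and the following statements hold.
\begin{enumerate}
\item[(a)] $\E M(n)=O(\log^{11}n)$ and
$\Var M(n)=\sigma^2n/\log^2n+O(n/\log^3n)$.
\item[(b)] $\sigma^2>0$ if and only if $M$ is not trivial.
\item[(c)] If $M$ is not trivial, then, in law in the uniform topology,
\[
\Big(\sqrt{\tfrac2n}\,Z_{\lfloor nu\rfloor},\
\frac{\log n}{\sigma\sqrt n}\,M(\lfloor nu\rfloor)\Big)_{0\le u\le1}
\Rightarrow\big(W(u),\beta(u)\big)_{0\le u\le1},
\]
where $W$ and $\beta$ are independent standard Brownian motions of
dimensions two and one. All moments of $M(n)\log n/(\sigma\sqrt n)$ converge
to those of $\beta(1)$.
\item[(d)] If $M$ is not trivial, the walk can be coupled with a standard
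Brownian motion $\beta$ so that, almost surely, for every $\eps>0$,
\[
M(t)=\beta\big(\sigma^2t/\log^2t\big)+O\big(\sqrt t\,(\log t)^{-3/2+\eps}\big).
\]
In particular
$\limsup_{t\to\infty}\pm M(t)\log t/\sqrt{2t\log\log t}=\sigma$ almost surely.
\end{enumerate}
\end{theorem}

\noindent\emph{(ii) Observables of finite order.} The same estimates prove
\eqref{wch}. The formulas here are those of \cite{WCH}; we supply a proof
and error bounds.

\begin{theorem}\label{finite}
If $M$ has finite order $k$, then, with $L=\log n$,
\begin{gather}
\E M(n)=m_k\pi^{k+1}nL^{-k-1}+O(nL^{-k-2}),\label{mean}\\
\big\|\Delta M(n)-(k+1)m_k(\pi/L)^k\Delta S(n)\big\|_2
=O\big(nL^{-k-5/2}\sqrt{\log L}\big).\label{prop}
\end{gather}
Hence, by \eqref{legall},
$n^{-1}L^{k+2}\Delta M(n)\Rightarrow-2(k+1)m_k\pi^{k+2}\gamma$.
\end{theorem}

Thus every observable behaves in exactly one of three ways. It is eventually
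zero, or it follows $\gamma$ on a scale $n/\log^{k+2}n$, or it is Gaussian on
the scale $\sqrt n/\log n$. No other scale and no other limit law occurs.

Section~\ref{s2} collects estimates for the Green function.
Section~\ref{s3} introduces the device that captures the cancellations in a
balanced observable: we attach a complex parameter to each set and apply the
Schwarz lemma. Section~\ref{s4} contains two estimates for hitting
probabilities and derives the averages. The theorems are proved in
Section~\ref{s5}, which ends with examples. Section~\ref{s6} comments on the
results, and the appendix contains a matrix identity.

Throughout, $n$ is large and $L=\log n$. The positive constants $c,C$ may
depend on $M$ and on the fixed parameters $p,q,K,\eps$. They never depend on
$n$, on times $t\le n$, or on lattice positions.

\section{The Green function}\label{s2}

\subsection{Estimates on a circle}

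Let $\lambda(\omega)=\frac12(\cos\omega_1+\cos\omega_2)$, and let
$\int d\omega$ denote the average over $[-\pi,\pi]^2$. For $|z|<1$,
\[
G_z(x)=\sum_{t\ge0}z^t\,\Prob(Z_t=x)
=\int\frac{e^{i\omega\cdot x}}{1-z\lambda}\,d\omega,\qquad
a(x)=\int\frac{1-\cos\omega\cdot x}{1-\lambda}\,d\omega .
\]
We have $G_{-z}(x)=\varsigma(x)G_z(x)$, where $\varsigma=1$ on even sites and
$\varsigma=-1$ on odd sites. Also $a(x)=\frac2\pi\log|x|+O(1)$ for $x\ne0$
\cite{LL}. The symbol $\nabla^k$ stands for any product of $k$ unit
difference operators.

\begin{lemma}\label{green}
For $|z|=1-1/n$ with $\operatorname{Re}z\ge0$, and $0\le k\le4$,
\begin{align}
|\nabla^kG_z(x)|&\le CL(1+|x|)^{-k},\label{G1}\\
|G_z(x)|&\le CL\exp(-c|x|\,|1-z|^{1/2}),\label{G2}\\
|G_z(x)-G_z(0)+a(x)|&\le CL|x|^2|1-z|,\label{G3}\\
\|G_z\|_{\ell^2}&\le C|1-z|^{-1/2},\label{G4}\\
G_z(0)&=L/\pi+O\big(1+\log(n|1-z|)\big),\label{G5}\\
|G_z(x)|&\le C\log(2+\sqrt n/|x|).\label{G6}
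\end{align}
\end{lemma}

\begin{proof}
Put $\delta^2=|1-z|+|\omega|^2$. From
$\operatorname{Re}(1-z\lambda)\ge(1-\lambda)/2$ and
$|1-z|\le|1-z\lambda|+1-\lambda$ we get $|1-z\lambda|\ge c\delta^2$. Note
that $\int\delta^{-2}d\omega\le CL$.

Derivatives of order $j$ of $(1-z\lambda)^{-1}$ are $O(\delta^{-2-j})$.
Those of the symbol of $\nabla^k$ are $O(\delta^{k-j})$ for $j\le k$.
Integrating by parts $k$ times gives \eqref{G1}. An imaginary shift of one
coordinate of $\omega$ by $\eta|1-z|^{1/2}$ changes $\lambda$ by at most
$C\eta\delta^2$. For small $\eta$ the lower bound on the denominator
survives, and shifting the contour gives \eqref{G2}. The left side of
\eqref{G3} is at most
\[
\int\frac{(1-\cos\omega\cdot x)\,|1-z|}{(1-\lambda)\,|1-z\lambda|}\,d\omega
\le CL|x|^2|1-z| .
\]
Parseval's identity gives \eqref{G4}. The last two estimates follow by
summing the standard bounds $\Prob(Z_{2t}=0)=1/(\pi t)+O(t^{-2})$ and
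$\Prob(Z_t=x)\le Ct^{-1}e^{-c|x|^2/t}$.
\end{proof}

Taking $n=\lceil|x|^6\rceil$ and $z=1-1/n$ in \eqref{G1} and \eqref{G3}, we
obtain for large $|x|$
\begin{equation}\label{agrad}
|\nabla^ka(x)|\le C|x|^{-k}\log|x|,\qquad1\le k\le4 .
\end{equation}

\subsection{Relation to first passage times}

Let $T_U=\min\{t\ge0:Z_t\in U\}$ for a finite nonempty $U$. As in
\cite{WCH}, decomposition at $T_U$ gives
$G_z(u)=\sum_{u'\in U}\E[z^{T_U};Z_{T_U}=u']\,G_z(u-u')$ for $u\in U$.
Therefore
\begin{equation}\label{fp}
\E z^{T_U}=b^{\mathsf T}\G^{-1}\one,\qquad
\G=\big(G_z(u-u')\big)_{u,u'\in U},\quad b=\big(G_z(u)\big)_{u\in U}.
\end{equation}
Since $\operatorname{Re}(1-z\lambda)^{-1}\ge\frac12$, Parseval's identity
gives $\operatorname{Re}\bar f^{\mathsf T}\G f\ge\frac12\|f\|^2$. So $\G$ is
invertible, and for all $U$ and all $|z|<1$,
\begin{equation}\label{inv}
\|\G^{-1}\|\le2 .
\end{equation}

Let $P_t(U_1,\dots,U_p)$ be the probability that $R_t$ meets every $U_i$, and
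put $U_I=\bigcup_{i\in I}U_i$. Inclusion and exclusion and Cauchy's formula
give
\begin{equation}\label{cauchy}
P_t(U_1,\dots,U_p)=\frac1{2\pi i}\oint\frac{\Phi_z}{1-z}\frac{dz}{z^{t+1}},
\qquad
\Phi_z=\E z^{\max_iT_{U_i}}=\sum_{I\ne\emptyset}(-1)^{|I|-1}\E z^{T_{U_I}}.
\end{equation}
We always take $t\le n$ and integrate over $|z|=1-1/n$. On this circle
$|z|^{-t-1}\le C$ and $|\Phi_z|\le1$. The integral of $|1-z|^{-1}$ is $O(L)$,
and that of $|1-z|^{-1-\alpha}$ is $O(n^\alpha)$ for $\alpha>0$.

\section{Capacities and cancellations}\label{s3}

\subsection{Flat functions}

\noindent\emph{Definition.} A function $f$ on $\F^p$ is \emph{flat, with
radii $\rho_1,\dots,\rho_p\ge1$ and bound $N$}, if
$f(\mathbf A)=F(\mathbf A;1,\dots,1)$ for a function $F$ with two properties.
\begin{itemize}
\item $F(\mathbf A;s)$ is holomorphic in $s$, with $|F|\le N$, on the closed
polydisc $|s_i|\le\rho_i$.
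\item For each $i$, when all $A_j,s_j$ with $j\ne i$ are fixed, there are a
scalar function $\alpha$ and a vector function $v$ such that, for all
$A_i\in\F$,
\begin{equation}\label{flat}
F=\alpha(g_{A_i})+s_i\,v(g_{A_i})\cdot c_{A_i}+O(s_i^2)
\qquad(s_i\to0).
\end{equation}
\end{itemize}
The form \eqref{flat} is preserved by sums, products, integration over a
parameter, and composition with a holomorphic function. It holds trivially
if $F$ contains a factor $s_i^2$.

\begin{lemma}\label{schwarz}
If the coefficients $w$ are centred and $f$ is flat as above, then
\[
\Big|\sum_{\mathbf A\in\F^p}w_{A_1}\cdots w_{A_p}f(\mathbf A)\Big|
\le CN\prod_i\rho_i^{-2}.
\]
\end{lemma}

\begin{proof}
By \eqref{bal}, \eqref{cen} and \eqref{flat}, the function
$\sum_{\mathbf A}w_{A_1}\cdots w_{A_p}F(\mathbf A;s)$ is divisible by
$\prod_is_i^2$. Apply the maximum principle to the quotient.
\end{proof}

We produce flat functions by deforming matrices. For $f$ on $\Z^2$ define
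\[
(D_sf)(y)=f(0)+s\,y\cdot\nabla f(0)+s^2\big[f(y)-f(0)-y\cdot\nabla f(0)\big],
\]
where $\nabla f$ is the vector of forward differences. Then $D_1f=f$. For
bounded $y$, the bracket is a bounded linear combination of second
differences of $f$ near the origin.

\subsection{The capacity of two distant sets}

\begin{lemma}\label{two}
For large $|r|$, the function $(A,B)\mapsto g_{A\cup(r+B)}$ is flat, with both
radii equal to $|r|^{3/4}$ and bound $C\log|r|$.
\end{lemma}

\begin{proof}
Let $U=A\cup(r+B)$, $\kappa=\log|r|$ and
$\G=(\kappa-a(u-u'))_{u,u'\in U}$. Since
$0\le g_U\le\frac2\pi\log|r|+C$, we have $\kappa-g_U\asymp\log|r|$. By
\eqref{cap}, $\G h_U=(\kappa-g_U)\one$. Write a real vector as
$f=\xi h_U+f_0$ with $\sum f_0=0$. Then
\[
f^{\mathsf T}\G f=\xi^2(\kappa-g_U)+\int\frac{|\hat f_0|^2}{1-\lambda}\,d\omega
\ge\tfrac12\big(\xi^2+\|f_0\|^2\big)\ge\tfrac14\|f\|^2 .
\]
Thus $\|\G^{-1}\|\le4$ and
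$\one^{\mathsf T}\G^{-1}\one=(\kappa-g_U)^{-1}$.

Define $\G(s)$ by applying $D_{s_1}$ in $y\in A$ and $D_{s_2}$ in $y'\in B$ to
the entries $\kappa-a(r+y'-y)$ of the two off-diagonal blocks. By
\eqref{agrad}, $\|\G(s)-\G\|\le C|r|^{-1/4}\log|r|$ for
$|s_i|\le|r|^{3/4}$. Hence
$\kappa-1/(\one^{\mathsf T}\G(s)^{-1}\one)$ is holomorphic there and equals
$g_U+o(1)$. It equals $g_U$ at $s=(1,1)$, and it satisfies \eqref{flat} by
Lemma~\ref{matrix} of the appendix.
\end{proof}

Let $\D$ be the closed complex disc $|g|\le L/10$. For $f$ holomorphic on
$\D$, or on a power of $\D$, let $\|f\|$ be its supremum there. For centred
$w$ and fixed $K\ge2$ set
\[
\mathcal Df=\sum_{|r|\le L^K}\ \sum_{A,B}w_Aw_B\,f\big(g_{A\cup(r+B)}\big).
\]

\begin{lemma}\label{Dlem}
The series \eqref{sigma} converges absolutely, and
\[
\mathcal Df=-\pi^{-2}\sigma^2f'(0)+O(\|f\|L^{-2}),\qquad
|\mathcal Df|\le C\|f\|/L .
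\]
\end{lemma}

\begin{proof}
By Lemmas~\ref{schwarz} and \ref{two}, the terms of \eqref{sigma} are
$O(|r|^{-3}\log|r|)$. Write $f(g)=f(0)+f'(0)g+f_2(g)$, so that
$|f'(0)|\le C\|f\|/L$ and $|f_2(g)|\le C\|f\||g|^2/L^2$. The constant
contributes nothing. The linear term gives a partial sum of \eqref{sigma},
whose tail is $O(1/L)$. For large $|r|\le L^K$, the function
$f_2(g_{A\cup(r+B)})$ is flat with bound $C\|f\|L^{-2}\log^2|r|$. It therefore
contributes $O(\|f\|L^{-2}|r|^{-3}\log^2|r|)$, which is summable. Each of the
finitely many remaining $r$ contributes $O(\|f\|L^{-2})$.
\end{proof}

\section{Hitting probabilities and averages}\label{s4}

We need two estimates. The first holds at all distances but loses powers of
$L$. The second is sharp but requires widely separated sets.

\subsection{Sets at arbitrary distances}

Given $x_1,\dots,x_p\in\Z^2$, put $x_0=0$ and
$d_i=1+\min\{|x_i-x_j|:0\le j\le p,\ j\ne i\}$.

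\begin{proposition}\label{P1}
For $t\le n$, the function $\mathbf A\mapsto P_t(x_1+A_1,\dots,x_p+A_p)$ is
flat with radii $\rho_i=\max(1,d_i/L^3)$ and bound $CL^2$.
\end{proposition}

\begin{proof}
We may assume that all $|x_i|\le2n$, since otherwise the function vanishes.
Call $i$ \emph{isolated} if $d_i>L^3$. Any other index has $\rho_i=1$, and we
obtain \eqref{flat} for it by multiplying the final $F$ by $s_i^2$. So only
isolated indices need attention, and we may assume there is one. Let
$d=1+\max_i|x_i|$; then $d\ge d_i$ for all $i$, and $d>L^3$. Split the circle
in \eqref{cauchy} into the possibly empty arcs
$\Gamma_\pm=\{|1\mp z|\le L^4/d^2\}$ and the remainder $\Gamma_0$.

\emph{The part $\Gamma_0$.} Among the numbers $0,|x_1|,\dots,|x_p|$ there is a
gap of length at least $(d-1)/p$. Let $I_0\subsetneq\{1,\dots,p\}$ be the set
of indices below the gap. By \eqref{G2}, applied to $z$ or $-z$, all entries
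of $\G$ and $b$ that cross the gap are $O(e^{-cL^2})$. Deleting them and using
\eqref{inv} gives
\[
\E z^{T_{U_I}}=\E z^{T_{U_{I\cap I_0}}}+O(e^{-cL^2}),
\]
where $U_i=x_i+A_i$ and the empty set is given the value $0$. The main terms
cancel in the alternating sum, so $\Phi_z=O(e^{-cL^2})$. We multiply the
integral over $\Gamma_0$ by $\prod_is_i^2$. The result satisfies \eqref{flat},
and it is bounded because $\rho_i\le n$.

\emph{The part $\Gamma_+$.} Fix $I$. The set $U_I$ consists of disjoint blocks
$x_i+A_i$, with $i\in I$ isolated, and of the remaining points. We deform the
entries in \eqref{fp} as follows. Within an isolated block, we use
\[
G_z(0)-a(y-y')+s_i^2\big[G_z(y-y')-G_z(0)+a(y-y')\big],\qquad y,y'\in A_i .
\]
To every other entry of $\G$ or $b$ that has an index $x_i+y$ in an isolated
block, we apply $D_{s_i}$ in the variable $y$. An entry joining two isolated
blocks is deformed in both variables. This defines a symmetric matrix $\G(s)$
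and a vector $b(s)$, equal to $\G$ and $b$ at $s=(1,\dots,1)$.

Let $|s_i|\le d_i/L^3$. By \eqref{G3}, an entry within a block changes by at
most $Cd_i^2L^{-6}\cdot L^5d^{-2}\le C/L$. By \eqref{G1}, any other entry
changes by at most $CL\cdot L^{-3}$. With \eqref{inv} this gives
$\|\G(s)^{-1}\|\le4$ and $\|b(s)\|\le CL$. So
$b(s)^{\mathsf T}\G(s)^{-1}\one$ is holomorphic and $O(L)$, and it satisfies
\eqref{flat} by Lemma~\ref{matrix}. Summing over $I$ and integrating gives the
bound $CL^2$.

\emph{The part $\Gamma_-$.} By parity,
$\E z^{T_{U_I}}=b^{\mathsf T}\G^{-1}\varsigma$, with $b$ and $\G$ now taken at
$-z$. Deform them as before, and multiply $\varsigma$ by $s_i^2$ on the
isolated block $x_i+A_i$. Lemma~\ref{matrix} again gives \eqref{flat}. The
deformed expression is $O(L\cdot d^2L^{-6})$. The arc has length
$O(L^4d^{-2})$, and $|1-z|\ge1$ on it. Its contribution is therefore bounded.
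\end{proof}

\subsection{Widely separated sets}

Fix $q\ge1$ and $K\ge2$. Let $\Omega$ be the set of
$x=(x_1,\dots,x_q)\in(\Z^2)^q$ such that $|x_i|\le\sqrt nL^2$ and the points
$0,x_1,\dots,x_q$ are at mutual distances at least $\sqrt nL^{-K}$. Put
\[
\theta(g)=(1-\pi g/L)^{-1}.
\]

\begin{proposition}\label{P2}
For $t\le n$ and $x\in\Omega$ there are functions $H_t(x;g)$, holomorphic in
$g\in\D^q$, such that for all nonempty sets $U_i\subset\{|y|\le2L^K\}$,
\begin{equation}\label{H1}
P_t(x_1+U_1,\dots,x_q+U_q)=H_t(x;g_{U_1},\dots,g_{U_q})+O(n^{-1/3}).
\end{equation}
Uniformly on $\D^q$,
\begin{align}
\|H_t(\cdot;g)\|_{\ell^2(\Omega)}&\le C(\sqrt n/L)^q,\label{H2}\\
\Big\|H_t(\cdot;g)-H_t(\cdot;0)\prod_i\theta(g_i)\Big\|_{\ell^2(\Omega)}
&\le C(\sqrt n/L)^q\,\frac{\log L}L .\label{H3}
\end{align}
For $q=1$ we have moreover, uniformly on $\D$,
\begin{equation}\label{H4}
f_n(g):=\sum_{x\in\Omega}H_n(x;g)=\frac{\pi n}L\,\theta(g)+O(n/L^2).
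\end{equation}
\end{proposition}

\begin{proof}
Let $\Gamma$ be the arc $|1-z|\le L^{2K+4}/n$. Off $\Gamma\cup(-\Gamma)$,
the vector $b$ in \eqref{fp} is $O(e^{-cL^2})$ by \eqref{G2}, and so is
$\Phi_z$. The arc $-\Gamma$ contributes $O(L^{2K+4}/n)$ to \eqref{cauchy}.

On $\Gamma$, replace the entries of $\G$ within a block by
$G_z(0)-a(y-y')$, those between blocks $i$ and $j$ by $G_z(x_i-x_j)$, and
those of $b$ on block $i$ by $G_z(x_i)$. By \eqref{G1} and \eqref{G3} each
entry changes by $O(L^Cn^{-1/2})$, and the dimension is $O(L^{2K})$. By
\eqref{inv}, the new matrix is invertible and \eqref{fp} changes by
$O(L^Cn^{-1/2})$. Lemma~\ref{matrix} at $s=0$ now contracts the blocks, one
after another, to single indices. The resulting matrix has diagonal entries
$G_z(0)-g_i$, with $g_i=g_{U_i}=O(\log L)$, and off-diagonal entries
$G_z(x_i-x_j)$.

For arbitrary $g\in\D^q$, the diagonal entries have modulus at least $L/5$ by
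\eqref{G5}, and the others are $O(\log L)$ by \eqref{G6}. Expand the inverse
in a Neumann series about the diagonal. The alternating sum over $I$ removes
every term that omits an index. What remains is
\begin{equation}\label{words}
\Psi_z(x;g)=\sum_{m\ge q}(-1)^{m-q}\sum_{i_1,\dots,i_m}\
\prod_{l=1}^m\frac{G_z(x_{i_l}-x_{i_{l-1}})}{G_z(0)-g_{i_l}} .
\end{equation}
Here $x_{i_0}=0$, consecutive letters of the word $i_1\dots i_m$ differ, and
each of $1,\dots,q$ occurs. (For two single sites this expansion appears in
\cite{BR}.) We obtain \eqref{H1} with
\[
H_t(x;g)=\frac1{2\pi i}\int_\Gamma\frac{\Psi_z(x;g)}{1-z}\frac{dz}{z^{t+1}} .
\]

In each word, the $q$ steps at which a letter first appears form a tree rooted
at $0$. Use \eqref{G4} for these steps and \eqref{G6} for the others. A word of
length $m$ then has $\ell^2(\Omega)$ norm at most
\[
CL^{-q}|1-z|^{-q/2}(C\log L/L)^{m-q},
\]
and there are at most $q^m$ such words. Integration gives \eqref{H2}. Words
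with $m>q$ fall within the error in \eqref{H3}. For $m=q$, the term at $g$ is
the term at $0$ multiplied by
$\prod_iG_z(0)/(G_z(0)-g_i)=\prod_i\theta(g_i)+O(\log L/L)$. This proves
\eqref{H3}.

For $q=1$ we have $\Psi_z=G_z(x)/(G_z(0)-g)$. By \eqref{G2} and \eqref{G5},
\[
\sum_{x\in\Omega}G_z(x)=\frac1{1-z}+O(nL^{1-2K}),\qquad
\frac1{G_z(0)-g}=\frac{\pi\theta(g)}L+O\Big(\frac{1+\log(n|1-z|)}{L^2}\Big).
\]
The integral of $|1-z|^{-2}(1+\log(n|1-z|))$ is $O(n)$. Finally,
$\frac1{2\pi i}\int_\Gamma(1-z)^{-2}z^{-n-1}dz=n+O(nL^{-2K-4})$, by comparison
with the full circle. This gives \eqref{H4}.
\end{proof}

\subsection{Averages of observables of finite order}

We shall use repeatedly the maximal Hoeffding inequality
\begin{equation}\label{tail}
\Prob\big(\max_{j\le t}|Z_j|>u\sqrt t\,\big)\le Ce^{-cu^2}.
\end{equation}
Together with \eqref{H1} it gives $\E V_A(n)=f_n(g_A)+O(nL^{-2K})$. If $M$ has
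order $k$, Taylor's formula gives, for $f$ holomorphic on $\D$,
\begin{equation}\label{orderk}
\Big|\sum_Aw_Af(g_A)\Big|\le C\|f\|L^{-k}.
\end{equation}
Also $\sum_Aw_A\theta(g_A)=m_k(\pi/L)^k+O(L^{-k-1})$. Apply \eqref{orderk} to
the error term in \eqref{H4}, which is holomorphic, and take $K=k+2$. This
proves \eqref{mean}.

\section{Fluctuations and correlations}\label{s5}

Let $R'$ be the support of an independent walk started at $0$, and let
$t,t'\le n$. Let $\chi(U)$ and $\chi'(U)$ be the indicators that $U$ meets
$R_t$ and $R'_{t'}$, respectively. Put
\[
\phi(x)=\sum_Aw_A\chi(x+A),\qquad
\psi(x)=\sum_Aw_A\chi(x+A)\chi'(x+A).
\]
Then $M(t)=\sum_x\phi(x)$. The \emph{overlap} $X_M=\sum_x\psi(x)$ satisfies
\begin{equation}\label{split}
M(R_t\cup R'_{t'})=M(R_t)+M(R'_{t'})-X_M .
\end{equation}
Two consecutive pieces of one walk, viewed from their common point with the
first piece reversed, are independent simple random walks. So \eqref{split}
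applies to them. This is the decomposition used by Le Gall \cite{LG86} for the
range. In Sections~\ref{rough} to \ref{limits}, $M$ is balanced and, except in
Section~\ref{positive}, written in centred form.

\subsection{Rough moment bounds}\label{rough}

Let $\zeta$ be $\phi$ or $\psi$. Apply Lemma~\ref{schwarz} and
Proposition~\ref{P1} to $P_t$ or to the product $P_tP_{t'}$. This gives
\begin{equation}\label{corr}
\Big|\E\prod_{i=1}^p\zeta(x_i)\Big|\le CL^{10p}\prod_{i=1}^pd_i^{-2}.
\end{equation}
Since $\zeta(x)=0$ for $|x|>2n$, the case $p=1$ yields
\begin{equation}\label{smallmean}
|\E M(t)|+|\E X_M|\le CL^{11}.
\end{equation}

We sum \eqref{corr} by means of nearest-neighbour graphs, a method familiar
from the Coulomb gas \cite{GP}. Let $\mathcal B$ be a lattice disc about $0$ of
radius at most $2n$. For a configuration in $\mathcal B^p$, let
$\tau(i)\in\{0,\dots,p\}\setminus\{i\}$ be an index attaining the minimum in
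$d_i$. Suppose that the map $\tau$ has $m$ cycles. Discard one factor in each
cycle and sum over the resulting forest, starting from its leaves. We get
\begin{equation}\label{forest}
\sum_{x\in\mathcal B^p}\prod_i\big(1+|x_i-x_{\tau(i)}|\big)^{-2}
\le CL^p|\mathcal B|^m .
\end{equation}
Here $m\le p/2$, with equality only if $\tau$ is a perfect matching of
$\{1,\dots,p\}$. So
$\|\sum_{x\in\mathcal B}\zeta(x)\|_p\le CL^{11}|\mathcal B|^{1/2}$ for even $p$.

By \eqref{tail}, the sums defining $M(R'_{t'})$ and $X_M$ can be restricted to
$|x|\le2L\sqrt{t'}$, except on an event of probability $O(e^{-cL^2})$. They are
always $O(n)$. Hence \eqref{split} gives, for every $p$,
\begin{equation}\label{incr}
\|M(t+t')-M(t)\|_p\le CL^{12}\sqrt{t'}\qquad(t,t'\le n).
\end{equation}

\subsection{The variance and the overlap}

\begin{proposition}\label{P3}
We have $\E M(n)^2=\sigma^2nL^{-2}+O(nL^{-3})$. For every $p$ and all
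$t,t'\le n$,
\begin{equation}\label{overlap}
\|X_M\|_p\le C\sqrt n\,L^{-3/2}.
\end{equation}
\end{proposition}

With \eqref{smallmean} this proves Theorem~\ref{main}(a).

\begin{proof}
\emph{Reduction to pairs.} Take $p=2q$ and $K=14q$. Call
$(x_1,\dots,x_{2q})$ \emph{paired} if its indices can be matched in pairs
$i<j$ so that $|x_j-x_i|\le L^K$ and the $q$ points carrying the smaller
indices form an element of $\Omega$. Such a matching is unique.

We bound the contribution of unpaired configurations to
$\E(\sum_x\zeta(x))^{2q}$. Let $\mathcal B$ have radius $\sqrt nL^2$.
Configurations not contained in $\mathcal B$ contribute $O(1)$ in total, by
\eqref{tail}. Those for which $\tau$ is not a perfect matching contribute
$O(n^{q-1}L^C)$, by \eqref{corr} and \eqref{forest}. If $\tau$ is a perfect
matching with displacements $r_1,\dots,r_q$, then
$\prod_id_i^{-2}=\prod_l(1+|r_l|)^{-4}$. For an unpaired configuration, either
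some $|r_l|>L^K$, or one of the $q$ base points lies within $\sqrt nL^{-K}$ of
another or of $0$. In both cases the sum of $\prod_id_i^{-2}$ is at most
$C|\mathcal B|^qL^{-2K}$. The contribution is thus
$O(n^qL^{24q-2K})$, and we obtain
\begin{equation}\label{pairs}
\E\Big(\sum_x\zeta(x)\Big)^{2q}=(2q-1)!!\sum_{|r_1|,\dots,|r_q|\le L^K}\
\sum_{x\in\Omega}\E\prod_{i=1}^q\zeta(x_i)\zeta(x_i+r_i)+O(n^qL^{-4q}).
\end{equation}
For each pair we use the identity
\begin{equation}\label{union}
\chi(x+A)\chi(x+r+B)=\chi(x+A)+\chi(x+r+B)-\chi\big(x+(A\cup(r+B))\big).
\end{equation}

\emph{The variance.} Let $q=1$, $\zeta=\phi$ and $t=n$. The first two terms on
the right of \eqref{union} drop out because $\sum_Aw_A=0$. By \eqref{H1},
\[
\E M(n)^2=-\mathcal Df_n+O(nL^{-4}).
\]
By \eqref{H4} and Cauchy's estimate, $\|f_n\|\le Cn/L$ and
$f_n'(0)=\pi^2nL^{-2}+O(nL^{-3})$. Lemma~\ref{Dlem} gives the first claim.

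\emph{The overlap.} The part of $w$ belonging to one value of the capacity is
itself centred. By Minkowski's inequality we may therefore assume that all
sets in $\F$ have the same capacity $g_*$. Let $\tilde H_t$ be obtained from
$H_t$ by applying the operation $h(g)\mapsto2h(g_*)-h(g)$ in each of the $q$
variables. By \eqref{union} and \eqref{H1}, the probability that $R_t$ meets
all the sets $x_i+A_i$ and $x_i+r_i+B_i$ is
\[
\tilde H_t\big(x;g_{A_1\cup(r_1+B_1)},\dots,g_{A_q\cup(r_q+B_q)}\big)
+O(n^{-1/3}).
\]
The two walks are independent. So for $\zeta=\psi$ the multiple sum in
\eqref{pairs} equals $\mathcal D^{\otimes q}f+O(n^{q-1/3}L^C)$, where
\[
f(g)=\sum_{x\in\Omega}\tilde H_t(x;g)\tilde H_{t'}(x;g).
\]
By \eqref{H2}, $\|f\|\le Cn^qL^{-2q}$. By Lemma~\ref{Dlem}, each of the $q$
applications of $\mathcal D$ gains a factor $C/L$. Hence
$\E X_M^{2q}\le Cn^qL^{-3q}$.
\end{proof}

\subsection{Positivity of the variance}\label{positive}

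We prove Theorem~\ref{main}(b). If $M$ is trivial, then $M(n)$ is bounded, and
$\sigma^2=0$ by part (a). Suppose that $M$ is not trivial. It suffices to show
that $\Var M(n)\ge cn/L^2$. We do this by resampling out-and-back steps.
Asselah and Schapira \cite{AS} used such steps to bound a variance from below
in the transient case.

\emph{Filling the sets.} Let $\hat A$ be the union of $A$ and the finite
components of its complement. A connected set with more than $|\hat A|$ sites
meets $x+\hat A$ if and only if it meets $x+A$. So replacing each $A$ by
$\hat A$ leaves $M$ unchanged on large connected sets, and changes $M(n)$ by a
bounded amount. After collecting translates, we may assume that every
$A\in\F$ has connected complement, that no two are translates, and that all
$w_A\ne0$. The family is nonempty because $M$ is not trivial. Choose
$A_0\in\F$ with the fewest sites, and a site $y\notin A_0$ adjacent to $A_0$.

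\emph{The capacity increases.} Let $A_1=A_0\cup\{y\}$. We claim that
$g_{A_1}>g_{A_0}$. The function $u_A=a*h_A-g_A$ vanishes on $A$, is harmonic
elsewhere, and tends to infinity. It is therefore nonnegative, and positive on
the infinite component of $A^c$. For $x\in A$, the mean of $u_A$ over the
neighbours of $x$ is $h_A(x)$. Since $y$ is joined to infinity in $A_0^c$, both
$u_{A_0}(y)$ and $h_{A_1}(y)$ are positive. By the symmetry of $a$,
\[
g_{A_1}-g_{A_0}=\sum_xh_{A_1}(x)u_{A_0}(x)=h_{A_1}(y)u_{A_0}(y)>0 .
\]

\emph{Good sites.} Fix a square $Q$ that contains $y$, its neighbours, and
every translate of a member of $\F$ that meets $A_0$. Let $\tau_x$ be the time
of the first visit to $x+y$. Call $x$ \emph{good} if $\tau_x+2\le n$,
$Z_{\tau_x+2}=x+y$, and
\[
\{Z_j:j\le n,\ j\ne\tau_x+1\}\cap(x+Q)=x+(Q\setminus A_0).
\]
Fix a loop from $y$ in $A_0^c$ that first goes out and back and then visits
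all of $Q\setminus A_0$. Let $l$ be its length. Take a path of $n-l$ steps
that visits $x+y$ and avoids $x+A_0$, and insert the translated loop at time
$\tau_x$. This map is injective and makes $x$ good. So the expected number of
good sites is at least
\[
4^{-l}\,\E\big[V_{A_1}(n-l)-V_{A_0}(n-l)\big]\ge cn/L^2,
\]
by \eqref{mean} with $k=1$. Partition $\Z^2$ into $|Q|$ grids $\Lambda$, each
such that the squares $x+Q$, $x\in\Lambda$, tile the plane. For one of these
grids, the set $\mathcal N$ of its good sites satisfies
$\E|\mathcal N|\ge cn/L^2$.

\emph{Resampling.} Mark the times $\tau_x+1$ for $x\in\mathcal N$. Replacing
$Z_{\tau_x+1}$ by another neighbour of $x+y$ keeps $x$ good and affects no
other tile. It thus changes neither $\mathcal N$ nor the marked times.
Condition on these and on the positions at all unmarked times. The marked
positions are then independent, each uniform on four sites.

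Let $R$ be the set of sites visited at unmarked times. Suppose that a
translate of some $A\in\F$ meets $R_n$ but not $R$. It contains a marked
position outside $R$, which lies in $x+A_0$ for some $x\in\mathcal N$. So it is
contained in $x+Q$. Being disjoint from $R$, it is contained in $x+A_0$, and
by minimality it equals $x+A_0$. Therefore
\[
M(n)=M(R)+w_{A_0}\sum_{x\in\mathcal N}1\{Z_{\tau_x+1}\in x+A_0\}.
\]
The site $y$ has neighbours both in and outside $A_0$, so each indicator has
conditional variance at least $3/16$. Thus
$\Var M(n)\ge\frac3{16}w_{A_0}^2\E|\mathcal N|\ge cn/L^2$. \qed

\subsection{Long-time behaviour of balanced observables}\label{limits}

Let $\ell$ be an integer with $\ell\asymp nL^{-30}$, and put
\[
Y_i=M\big(\{Z_{(i-1)\ell},\dots,Z_{i\ell}\}\big)-\E M(\ell).
\]
These variables are independent, identically distributed and of mean zero. By
Theorem~\ref{main}(a) and \eqref{incr},
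\begin{equation}\label{Y}
\E Y_i^2=\sigma^2\ell L^{-2}+O(\ell L^{-3}\log L),\qquad
\|Y_i\|_p\le CL^{12}\sqrt\ell\le C\sqrt n\,L^{-3}.
\end{equation}

\begin{lemma}\label{blocks}
For every $p$ and every $\eps>0$,
\[
\Big\|\max_{t\le n}\Big|M(t)-\sum_{i\le t/\ell}Y_i\Big|\,\Big\|_p
\le C\sqrt n\,L^{-3/2+\eps}.
\]
\end{lemma}

\begin{proof}
We may take $p$ large. Fix $j\le n/\ell$, and merge the first $j$ blocks,
neighbour with neighbour, in $O(\log L)$ rounds. By \eqref{split} each merger
produces an overlap. Round $h$ has at most $C2^{-h}n/\ell$ overlaps. They
involve disjoint sets of steps and so are independent. By \eqref{overlap} each
has $p$-norm at most $C(2^h\ell)^{1/2}L^{-3/2}$. The Marcinkiewicz--Zygmund
inequality bounds their centred sum by $C\sqrt nL^{-3/2}$ in $p$-norm. By
\eqref{smallmean}, all the means add up to $O(L^{41})$. Hence
\[
\Big\|M(j\ell)-\sum_{i\le j}Y_i\Big\|_p\le C\sqrt n\,L^{-3/2}\log L .
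\]
By \eqref{incr} and dyadic chaining, the oscillation of $M(t)$ during one block
has $p$-norm at most
\[
C\sum_{2^h\le\ell}(\ell2^{-h})^{1/p}L^{12}2^{h/2}\le CL^{12}\sqrt\ell
\le C\sqrt n\,L^{-3}.
\]
Taking the maximum over $j$ costs a factor $CL^{30/p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Reversing a block translates its support and changes the sign of its
displacement. So $Y_i$ is uncorrelated with $Z_{i\ell}-Z_{(i-1)\ell}$. By
\eqref{Y},
\[
\sum_{i\le n/\ell}\E\big|LY_i/\sqrt n\big|^2\to\sigma^2,\qquad
\sum_{i\le n/\ell}\E\big|LY_i/\sqrt n\big|^p\le CL^{30-2p}\to0\quad(p\ge16).
\]
The independent vectors
$\big(\sqrt{2/n}\,(Z_{i\ell}-Z_{(i-1)\ell}),\,LY_i/(\sigma\sqrt n)\big)$ thus
satisfy Lyapunov's condition, and their total covariance tends to the identity
matrix. Donsker's theorem for triangular arrays and Lemma~\ref{blocks} give
the joint convergence. Rosenthal's inequality and Lemma~\ref{blocks} give
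\begin{equation}\label{sharp}
\|M(n)\|_p\le C\sqrt n/L\qquad\text{for every }p,
\end{equation}
so all moments converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(d)]
We combine blocks with Skorokhod embedding, as Bass and Kumagai \cite{BK} did
for the range in three dimensions. For large $j$, cut $[2^j,2^{j+1}]$ into
blocks whose length $\ell_j\asymp2^jj^{-30}$ is a power of two. The variables
$Y$ attached to all these blocks are independent. Let $\Sigma(t)$ be the sum of
those completed by time $t$.

Apply Lemma~\ref{blocks} with $n=2^{j+1}$ and large $p$, and subtract the
expression at time $2^j$ from that at time $t$. By Markov's inequality and the
Borel--Cantelli lemma, $M-\Sigma$ oscillates on $[2^j,2^{j+1}]$ by
$O(2^{j/2}j^{-3/2+\eps})$, almost surely, for every $\eps>0$. Summing over $j$,
\[
M(t)=\Sigma(t)+O\big(\sqrt t\,(\log t)^{-3/2+\eps}\big).
\]

By Skorokhod embedding we can arrange that $\Sigma(t)=\beta(T(t))$. Here $T(t)$
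is a sum of independent times $\tau$, one for each block, with
$\E\tau=\E Y^2$ and $\E\tau^2\le C\,\E Y^4$. By \eqref{sharp},
$\E Y^4\le C\ell_j^2j^{-4}$. By Doob's inequality, the largest centred partial
sum of the times belonging to $[2^j,2^{j+1}]$ has $2$-norm $O(2^jj^{-17})$.
The Borel--Cantelli lemma and \eqref{Y} now give, almost surely,
\[
T(t)=\sigma^2t/\log^2t+O\big(t\log\log t/\log^3t\big).
\]

For $t\in[2^j,2^{j+1}]$ and large $j$, the times $T(t)$ and
$\sigma^2t/\log^2t$ thus lie in $[0,2^j]$ and differ by at most
$2^jj^{-3+\eps}$. Cover $[0,2^j]$ by $O(j^3)$ intervals of this length. On each
of them, the oscillation of $\beta$ exceeds $2^{j/2}j^{-3/2+\eps}$ with
probability $O(\exp(-cj^\eps))$. A last use of the Borel--Cantelli lemma proves
the approximation. The law of the iterated logarithm follows from that for
$\beta$.
\end{proof}

\subsection{Long-time behaviour of observables of finite order}

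It remains to prove \eqref{prop}. Use Proposition~\ref{P2} with $q=2$ and
$K=k+5$. Only $O(n^2L^{4-2K})$ pairs of points in the disc of radius
$\sqrt nL^2$ lie outside $\Omega$. So \eqref{H1} and \eqref{tail} give
\[
\E X_{V_A}X_{V_B}=f(g_A,g_B)+O(n^2L^{-2k-6}),\qquad
f(g,g')=\sum_{x\in\Omega}H_t(x;g,g')H_{t'}(x;g,g').
\]
By \eqref{H2} and \eqref{H3}, $|f(0,0)|\le Cn^2L^{-4}$, and on $\D^2$
\[
f(g,g')=\theta(g)^2\theta(g')^2f(0,0)+O(n^2L^{-5}\log L).
\]
Recall that $S=V_{\{0\}}$ and $g_{\{0\}}=0$. In particular
$\|X_S\|_2\le CnL^{-2}$.

Put $\nu_n=\sum_Aw_A\theta(g_A)^2=(k+1)m_k(\pi/L)^k+O(L^{-k-1})$. The
functional $h\mapsto\sum_Aw_Ah(g_A)-\nu_nh(0)$ annihilates $\theta^2$, and by
\eqref{orderk} it has norm $O(L^{-k})$. Applying it in both variables gives,
for all $t,t'\le n$,
\begin{equation}\label{XMS}
\|X_M-\nu_nX_S\|_2\le CnL^{-k-5/2}\sqrt{\log L}.
\end{equation}
This remains true if $\nu_n$ is changed by $O(L^{-k-1}\log L)$.

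Let $N=M-(k+1)m_k(\pi/L)^kS$. Bisect $[0,n]$ repeatedly, as evenly as possible,
down to a level $h_0$ with $2^{h_0}\asymp L^{2k+6}$, and use \eqref{split}.
Level $h<h_0$ contributes $2^h$ independent overlaps. Apply \eqref{XMS} with
$\lceil n2^{-h}\rceil$ in place of $n$; its logarithm is $L+O(\log L)$. The sum
of these overlaps then has standard deviation at most
$C2^{-h/2}nL^{-k-5/2}\sqrt{\log L}$. The values of $N$ on the $2^{h_0}$ final
pieces are independent and $O(n2^{-h_0})$. Their sum has standard deviation
$O(nL^{-k-3})$. Adding these bounds proves \eqref{prop}. \qed

\subsection{Examples}

\noindent\emph{Example 1.} Let $E_i$ count the edges parallel to $e_i$ that
have exactly one visited endpoint, so that $E_i=2V_{\{0,e_i\}}-2S$. The
boundary length $E_1+E_2$ has order one. Its fluctuations are non-Gaussian and
of size $n/\log^3n$. The difference has the centred form
\[
E_1-E_2=V_{\{0,e_1\}}+V_{\{-e_1,0\}}-V_{\{0,e_2\}}-V_{\{-e_2,0\}},
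\]
and it does not vanish on long segments. It is therefore asymptotically
Gaussian, of exact size $\sqrt n/\log n$. Its variance \eqref{sigma} involves
only capacities of sets of at most four sites.

\medskip\noindent\emph{Example 2.} Consider two different orientations of one
island shape, for instance horizontal and vertical dimers. The difference of
their numbers is balanced, since lattice symmetries preserve capacity. It is
not trivial, as one sees by removing one island from a large square. So
Theorem~\ref{main} applies with $\sigma>0$.

\medskip\noindent\emph{Example 3.} Let $A$ and $B$ have connected complements
and not be translates of each other. If $g_A\ne g_B$, then $V_A-V_B$ has order
one and follows $\gamma$. If $g_A=g_B$, it is balanced, and the argument of
Section~\ref{positive} gives $\sigma>0$. So the volumes of two such sausages of
equal capacity differ by an amount of exact order $\sqrt n/\log n$.

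\section{Discussion}\label{s6}

By Theorem~\ref{main}, $\sigma^2$ is a positive definite quadratic form on the
space of balanced observables modulo trivial ones. This space is
infinite-dimensional. Indeed, by Section~\ref{positive}, the differences
$V_A-V_B$, with $A$ and $B$ horizontal and vertical segments of equal length
$2,3,\dots$, are linearly independent in it. Choose any finite orthonormal
family. By the Cram\'er--Wold device, its rescaled members converge to
independent standard Gaussian variables. The support thus has the single
non-Gaussian degree of freedom found in \cite{WCH}, which is a functional of
the limiting Brownian path. On the scale $\sqrt n/\log n$ it also has
infinitely many Gaussian ones, which are independent of that path.

The scale has a simple interpretation. A balanced observable receives
contributions only from windows that contain both visited and unvisited
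sites. Their mean number is of order $n/\log^2n$, and each adds an amount of
order one to the variance. The long-range correlations responsible for
$\gamma$ act on a set only through its capacity, so they cancel. The centring
condition \eqref{cen} removes the next, dipolar, interaction and makes the
series \eqref{sigma} converge absolutely.

Several questions remain. We have treated only the simple random walk, and we
know no closed form for $\sigma^2$, even in Example~1. We have not shown that
the exponent $3/2$ in Theorem~\ref{main}(d) is optimal. It is also natural to
expect a version of Example~3 for Wiener sausages of equal logarithmic
capacity, but the present proof does not cover them.

\appendix
\section{Appendix}

The contraction of a block to its capacity, which is the case $s=0$ below, is
in substance the matrix identity of \cite{WCH}. We also need the first
derivative.

\begin{lemma}\label{matrix}
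Let $A\subset\Z^2$ be finite and nonempty, and let $J$ be a finite index set.
Let the symmetric matrix $\G(s)$ and the vectors $b(s),e(s)$ be indexed by
$A\sqcup J$ and holomorphic near $s=0$, with $\G(0)$ invertible. Suppose that,
up to $O(s^2)$, for $y,y'\in A$ and $j\in J$,
\[
\G_{yy'}=\kappa-a(y-y'),\quad\G_{yj}=u_j+s\,v_j\cdot y,\quad
b_y=u+s\,v\cdot y,\quad e_y=u',
\]
and that the entries indexed by $J$ alone are constant. Define
$\bar\G,\bar b,\bar e$ by replacing $A$ with a single index $*$, and setting
$\bar\G_{**}=\kappa-g_A$, $\bar\G_{*j}=\bar\G_{j*}=u_j$, $\bar b_*=u$,
$\bar e_*=u'$. Then $\bar\G$ is invertible. With $\xi=\bar\G^{-1}\bar b$ and
$\eta=\bar\G^{-1}\bar e$,
\[
b^{\mathsf T}\G^{-1}e=\bar b^{\mathsf T}\bar\G^{-1}\bar e
+s\Big[\eta_*v-\sum_{j\in J}(\xi_*\eta_j+\xi_j\eta_*)v_j\Big]\cdot c_A+O(s^2).
\]
In particular, if $\kappa,u,u',v,u_j,v_j$ and the entries indexed by $J$ do not
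depend on $A$, this expression has the form \eqref{flat}.
\end{lemma}

\begin{proof}
For a vector $f=(f_*,f_J)$ put $\iota f=(f_*h_A,f_J)$ and
$\jmath f=(f_*\one,f_J)$. By \eqref{cap}, $\G(0)\iota=\jmath\bar\G$. The left
side is injective, so $\bar\G$ is invertible. Since $b(0)=\jmath\bar b$ and
$e(0)=\jmath\bar e$, we have $\G(0)^{-1}b(0)=\iota\xi$ and
$\G(0)^{-1}e(0)=\iota\eta$. The value at $s=0$ is therefore
$(\jmath\bar b)^{\mathsf T}\iota\eta=\bar b^{\mathsf T}\eta$. The derivative at
$s=0$ is
\[
b'(0)^{\mathsf T}\iota\eta-(\iota\xi)^{\mathsf T}\G'(0)\,\iota\eta .
\]
Using $\sum_yh_A(y)\,y=c_A$ gives the stated coefficient.
\end{proof}

\end{document}
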